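\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\usc}{\mathrm{usc}}
\newcommand{\eps}{\varepsilon}

\title{Entropy along Aubin--Yau deformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Zhang showed that the K\"ahler, radial and non-Archimedean entropies are derivatives of the Monge--Amp\`ere energy along Aubin--Yau type deformations. We give a short proof. One saddle point argument treats K\"ahler and non-Archimedean potentials together, and the three circles theorem carries the result over to geodesic rays. The proof also gives $C^{1,1}$ regularity, and its radial part works on any compact K\"ahler manifold.
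\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Entropy is the one term of Mabuchi's $K$ energy that fails to be continuous. This makes it a main obstacle in the variational approach to constant scalar curvature K\"ahler (cscK) metrics \cite{Li22,BJ25,DZ25}. Darvas and Zhang \cite{DZ26} discovered that it can be recovered from a much tamer functional, by differentiating the Monge--Amp\`ere energy along a path of Aubin--Yau equations. They prove this for potentials, for geodesic rays and for non-Archimedean potentials, with a separate argument in each case.

We deduce all three results from one elementary variational principle. Theorems \ref{thm:K}--\ref{thm:cscK} below are the theorems of \cite{DZ26} with the same numbers, with $C^{1,1}$ regularity in place of $C^1$ or $C^{1,1/4^n}$. No result of \cite{DZ26} is used, and results of \cite{DZ25} are used only for Theorem \ref{thm:cscK}.

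\subsection{K\"ahler entropy}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Write $\cH\subset\cE^1$ for the spaces of smooth and of finite energy potentials, and $I$ for the Monge--Amp\`ere energy. For $u\in\cE^1$ put
\[
\mu_u:=\frac{(\omega+\mathrm{dd^c}u)^n}{\int_X\omega^n},\qquad
\Ent(u):=\int_X\log\frac{d\mu_u}{d\mu_0}\,d\mu_u,
\]
where $\mathrm{dd^c}=i\partial\bar\partial/2\pi$, and $\Ent(u)=+\infty$ if $\mu_u$ has no density. For $\eps>0$ the Aubin--Yau equation
\begin{equation}\label{eq:AY}
\mu_{u_\eps}=e^{(u_\eps-u)/\eps}\mu_0
\end{equation}
has a unique solution $u_\eps\in\cE^1$, since $e^{-u/\eps}$ lies in every $L^p$ \cite{EGZ09,BBGZ}.

\begin{theorem}\label{thm:K}
Let $u\in\cE^1$, $f(0):=I(u)$ and $f(\eps):=I(u_\eps)$. Then $f$ is continuous, concave and non-decreasing on $[0,\infty)$, and locally $C^{1,1}$ on $(0,\infty)$. It satisfies
\[
f'(\eps)=\Ent(u_\eps)\quad(\eps>0),\qquad f'_+(0)=\lim_{\eps\to0}f'(\eps)=\Ent(u)\in[0,\infty].
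\]
\end{theorem}

The proof in \cite{DZ26} smooths $u$, differentiates \eqref{eq:AY} twice, and passes to the limit using uniform and stability estimates. We observe instead that $f(\eps)$ is both a minimum and a maximum. The minimum gives an affine function touching $f$ from above at $\eps$. The maximum gives a polynomial lying below $f$ on $[0,\eps]$, with the same value and slope at $\eps$. The regularity of $f$ and the value of $f'$ follow.

Both extremal problems are known. The maximum is the Ding type problem of \cite{BBGZ} and \cite[Proposition 3.6]{DZ25}. The minimum is a form of Berman's free energy \cite{Ber13}, and resembles a Moreau--Yosida regularization of the entropy. Liu and Zhang \cite{LZ26} also use affine combinations of competitors, and for smooth $u$ they obtain a bound on $f''$ by another method.

\subsection{Radial entropy}

Let $\cR^1$ be the space of finite energy geodesic rays issuing from $0$. For a functional $F$ write $F\{u_t\}:=\lim_{t\to\infty}F(u_t)/t$. Fix $\{u_t\}\in\cR^1$ and $\eps>0$. Call a sublinear finite energy subgeodesic ray $\{v_t\}$ issuing from $0$ a \emph{candidate} if
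\begin{equation}\label{eq:cand}
\int_0^\infty e^{-\eta t}\int_Xe^{(v_t-u_t)/\eps}\,d\mu_0\,dt<\infty\quad\text{for all }\eta>0.
\end{equation}
The radial Aubin--Yau deformation $\{P_\eps(u)_t\}$ of \cite{DZ26} is the upper semicontinuous (usc) regularization of the supremum of all candidates.

\begin{theorem}\label{thm:R}
For $\{u_t\}\in\cR^1$ and $\eps>0$ we have $\{P_\eps(u)_t\}\in\cR^1$. The function $H(\eps):=I\{P_\eps(u)_t\}$ is concave, non-decreasing and locally $C^{1,1}$ on $(0,\infty)$, with
\[
H'(\eps)=\Ent\{P_\eps(u)_t\}.
\]
If $\Ent\{u_t\}<\infty$, then setting $H(0):=I\{u_t\}$ gives a concave non-decreasing $C^1$ function on $[0,\infty)$ with $H'_+(0)=\Ent\{u_t\}$.
\end{theorem}

Let $u_{t,\eps}$ solve \eqref{eq:AY} with $u=u_t$.

\begin{theorem}\label{thm:S}
For any $\{u_t\}\in\cR^1$, the functions $g_t(\eps):=I(u_{t,\eps})/t$ converge to $H$ in $C^1_{\mathrm{loc}}(0,\infty)$ as $t\to\infty$. In particular $\Ent(u_{t,\eps})/t\to\Ent\{P_\eps(u)_t\}$.
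\end{theorem}

This is the hardest part of \cite{DZ26}. The proof there uses the slope formula of \cite[\S6]{DZ25}, strong openness, approximation by test configurations, differentiability of volumes, and the equality of radial and non-Archimedean entropy for models. We use none of these.

The difficulty, already met in \cite[\S6]{DZ25}, is that $t\mapsto u_{t,\eps}$ need not be a subgeodesic. We join $0$ to $u_{T,\eps}$ by a geodesic and let $T\to\infty$. Near any divisor over the central fiber, the identity $\int e^{(u_{T,\eps}-u_T)/\eps}d\mu_0=1$ bounds $u_{T,\eps}$ from above, and the three circles theorem propagates this bound to all earlier times. The limit ray can then be approximated by candidates.

\subsection{Non-Archimedean entropy}

Let $L$ be an ample line bundle on $X$. Let $X^{an}$ be the Berkovich analytification for the trivial absolute value, $X^{div}$ the set of divisorial points (including the trivial valuation), and $A_X:X^{an}\to[0,\infty]$ the log discrepancy. Let $\cH^{\NA}\subset\cE^{1,\NA}$ be the spaces of $L$-psh functions given by test configurations and of finite energy. A function $U\in\cE^{1,\NA}$ has an energy $I^{\NA}(U)$, a Monge--Amp\`ere measure $\mu_U$, and an entropy $\Ent^{\NA}(U):=\int A_X\,d\mu_U$. Following Xia \cite{X23}, put
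\[
U_\eps:=\sup\{V\ L\text{-psh}:\ V\le U+\eps A_X\text{ on }X^{div}\}.
\]
By \eqref{eq:retract} below, it is equivalent to impose the inequality wherever $A_X$ is finite.

\begin{theorem}\label{thm:NA}
Let $U\in\cE^{1,\NA}$, $F(0):=I^{\NA}(U)$ and $F(\eps):=I^{\NA}(U_\eps)$. Then $F$ is continuous, concave and non-decreasing on $[0,\infty)$, and locally $C^{1,1}$ on $(0,\infty)$. It satisfies
\[
F'(\eps)=\Ent^{\NA}(U_\eps)\quad(\eps>0),\qquad F'_+(0)=\lim_{\eps\to0}F'(\eps)=\Ent^{\NA}(U)\in[0,\infty].
\]
\end{theorem}

\begin{theorem}\label{thm:reg}
Given $U\in\cE^{1,\NA}$, one can find $U^k\in\cH^{\NA}$ decreasing to $U$, and rational $\eps_k\searrow0$, such that $U^k_{\eps_k}\searrow U$ and $\Ent^{\NA}(U^k_{\eps_k})\to\Ent^{\NA}(U)$.
\end{theorem}

Here the argument for Theorem \ref{thm:K} applies without change. It does not need the volumes of models or the continuity of $U_\eps$, both of which enter the proof in \cite{DZ26}. We do not reprove the auxiliary results of \cite{DZ26} that $U_\eps$ is continuous and that $P_\eps(u)_t$ is bounded.

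\paragraph{Comparing the three deformations.} In Theorem \ref{thm:three} we also recover the identity $H=F$ of \cite[Theorem 6.1]{DZ26}, for the potential $U$ attached to $\{u_t\}$.

\subsection{Applications to cscK metrics}

The minimum formula gives a quick proof of the following criterion, whose terms are recalled in \S\ref{sec:cscK}.

\begin{theorem}\label{thm:cscK}
For a polarized manifold $(X,L)$, each of the following conditions is equivalent to the existence of a unique cscK metric in $c_1(L)$:
\begin{enumerate}
\item[(a)] some $K^\beta$ is proper;
\item[(b)] $(X,L)$ is uniformly $K^\beta$-stable for some $\beta$;
\item[(c)] some $K^\beta$ is bounded below;
\item[(d)] $(X,L)$ is $K^\beta$-semistable for some $\beta$.
\end{enumerate}
\end{theorem}

As in \cite{DZ26}, we quote the criteria (a) and (b) from \cite{DZ25}. What we prove is their equivalence with (c) and (d), a result found in both \cite{DZ26} and \cite{LZ26}.

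\section{Preliminaries}

The constant $C$ may change from line to line.

\subsection{Energy and entropy}

In this subsection and in Proposition \ref{prop:main}, $\cE$ is either $\cE^1$ or $\cE^{1,\NA}$. In the second case we drop the superscript from $\cH^{\NA}$, $I^{\NA}$ and $\Ent^{\NA}$. The following standard facts hold in both settings. See \cite{BBGZ,BBEGZ} and \cite[Appendix A]{BBJ} for the first, and \cite{BJ22,BJ23} for the second.

\begin{enumerate}
\item[(E1)] The set $\cE$ is convex, and each element is the limit of a decreasing sequence in $\cH$. The span of $\cH$ is dense in the continuous functions. The energy is increasing, and $I(u+c)=I(u)+c$. Both $I(u)$ and $\int u\,d\mu_v$ are finite for $u,v\in\cE$, and are continuous along decreasing sequences in $\cE$. A decreasing sequence with bounded energies has its limit in $\cE$.

\item[(E2)] The function $s\mapsto I(u+s(v-u))$ is a concave polynomial on $[0,1]$ of degree at most $n+1$. Its derivative at $s=1$ is $\int(v-u)\,d\mu_v$. In particular
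\[
D(u,v):=I(v)-I(u)+\int(u-v)\,d\mu_v\ge0.
\]
We put $J(u):=D(u,0)=\int u\,d\mu_0-I(u)$.

\item[(E3)] There is $a=a(n)\in(0,1)$ such that, if $J\le M$ at each of $u,v,\phi,\psi$, then
\[
\Big|\int(\phi-\psi)\,d(\mu_u-\mu_v)\Big|+\Big|\int(u-v)\,d(\mu_\phi-\mu_\psi)\Big|\le C\,D(u,v)^aM^{1-a}.
\]

\item[(E4)] The entropy is non-negative, finite on $\cH$ and zero at $0$. It is lower semicontinuous under weak convergence of the measures $\mu_u$.
\end{enumerate}

\subsection{Geodesic rays}

Let $d_1$ be the metric of \cite{Dar15} on $\cE^1$. It satisfies $D\le Cd_1$, and $d_1(u,v)=I(v)-I(u)$ when $u\le v$.

A path $t\mapsto v_t\in\cE^1$ is a subgeodesic if $\tilde v(x,z):=v_{-\log|z|^2}(x)$ is psh with respect to the pullback of $\omega$. It is sublinear if $v_t\le Ct+C$, which holds for all geodesic rays. Along a subgeodesic, $v_t(x)$ and $I(v_t)$ are convex in $t$, and $I(v_t)$ is affine exactly when the path is a geodesic. Any $\phi\in\cE^1$ is joined to $0$ by a geodesic $\{\phi_t\}_{0\le t\le T}$, and $\phi_t\le(t/T)\phi$. The distance between two geodesics is convex in $t$. For these facts see \cite{Dar15,BDL17,BBJ}.

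The $K$ energy is $K=\Ent-\cJ$, where, with $\bar S$ the mean scalar curvature,
\[
\cJ(u):=\frac1{\int_X\omega^n}\sum_{i=0}^{n-1}\int_Xu\,\Ric(\omega)\wedge\omega^i\wedge(\omega+\mathrm{dd^c}u)^{n-1-i}-\bar S I(u).
\]
It is $d_1$-lower semicontinuous and convex along geodesics \cite{BB17,BDL17}. On $\cR^1$ the slope $\cJ\{u_t\}$ exists and is finite, so $\Ent\{u_t\}$ exists in $[0,\infty]$ \cite{BDL17,Li22}. If $d_1(0,u),d_1(0,v)\le R$, then
\begin{equation}\label{eq:J}
|\cJ(u)-\cJ(v)|\le C\int_X|u-v|\,d\mu_{(u+v)/3}\le C\,d_1(u,v)^aR^{1-a}.
\end{equation}
The first inequality comes from $\pm\Ric(\omega)\le C\omega$, and the second from \cite[Appendix A]{BBJ}. The next lemma is a familiar consequence (cf.\ \cite{DL20,Li22}).

\begin{lemma}\label{lem:lsc}
Let $\{v_t\}\in\cR^1$, $t_j\to\infty$, and $\phi_j\in\cE^1$ with $d_1(\phi_j,v_{t_j})=o(t_j)$. Then $\Ent\{v_t\}\le\liminf_j\Ent(\phi_j)/t_j$.
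\end{lemma}

\begin{proof}
Let $\{\phi_{j,t}\}_{0\le t\le t_j}$ be the geodesic from $0$ to $\phi_j$. For fixed $t$ we have $d_1(\phi_{j,t},v_t)\le(t/t_j)\,d_1(\phi_j,v_{t_j})\to0$. Hence
\[
K(v_t)/t\le\liminf_jK(\phi_{j,t})/t\le\liminf_jK(\phi_j)/t_j.
\]
Let $t\to\infty$, and note that $\cJ(\phi_j)/t_j\to\cJ\{v_t\}$ by \eqref{eq:J}.
\end{proof}

\subsection{Singularities of psh functions}

We need three classical results; see \cite{Dem12,GZ07}. Lelong numbers are normalized so that $\log|y|^2$ has Lelong number $1$. Let $\varphi$ be quasi-psh.

\begin{enumerate}
\item[(S1)] (Skoda, Guedj--Zeriahi.) If $u\in\cE^1$, then $e^{-mu}\in L^1(X)$ for all $m>0$.

\item[(S2)] (Siu.) If $\varphi$ has generic Lelong number $\nu_i$ along the coordinate hyperplane $\{y_i=0\}$, then locally $\varphi\le\sum\nu_i\log|y_i|^2+C$.

\item[(S3)] (Nadel, Demailly.) For $m>0$, the ideal $\cI(m\varphi)$ of holomorphic germs $g$ with $|g|^2e^{-m\varphi}$ integrable is coherent. If $g_1,\dots,g_N$ are local generators, then locally $\varphi\le\frac1m\log\sum|g_i|^2+C$.
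\end{enumerate}

\subsection{Non-Archimedean geometry}

The smooth test configurations $\cX$ that dominate $X\times\CC$ and have simple normal crossing (snc) central fiber form a directed set. Each gives a continuous retraction $r_\cX$ of $X^{an}$ onto a dual complex $\Delta_\cX$, in which divisorial points are dense. We use the following facts from \cite[\S\S5, 8 and Appendix A]{BJ22} and \cite[Appendix A]{BJ23}.

\begin{enumerate}
\item[(N1)] The functions $A_\cX:=A_X\circ r_\cX$ are continuous and increase to $A_X$. If $V$ is $L$-psh, the functions $V\circ r_\cX$ are continuous and decrease to $V$. If $V\in\cH^{\NA}$, then $V\circ r_\cX=V$ for all high enough $\cX$.

\item[(N2)] If $g$ is continuous, there is a largest $L$-psh function $P(g)\le g$. It is continuous, and $\int(g-P(g))\,d\mu_{P(g)}=0$.
\end{enumerate}

Suppose that $V,W$ are $L$-psh, $\eps\ge0$, and $V\le W+\eps A_X$ on $X^{div}$. By continuity the same holds on each $\Delta_\cX$. Therefore
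\begin{equation}\label{eq:retract}
V\le V\circ r_\cX\le W\circ r_\cX+\eps A_\cX\quad\text{on }X^{an}.
\end{equation}
Taking the limit in $\cX$ gives $V\le W+\eps A_X$ wherever $A_X<\infty$. If $\eps=0$ it gives $V\le W$ everywhere.

\section{K\"ahler entropy}

Fix $u\in\cE$, in either setting. Call $v\in\cE$ \emph{$\eps$-admissible} if
\begin{equation}\label{eq:adm}
\int(v-u)\,d\mu_\phi\le\eps\,\Ent(\phi)\quad\text{for all }\phi\in\cE.
\end{equation}

\begin{proposition}\label{prop:main}
Suppose that for each $\eps>0$ we are given an $\eps$-admissible $u_\eps$ with $\int(u_\eps-u)\,d\mu_{u_\eps}=\eps\,\Ent(u_\eps)$. Put $f(0):=I(u)$, $f(\eps):=I(u_\eps)$ and $e(\eps):=\Ent(u_\eps)$.
\begin{enumerate}
\item[(i)] We have $J(u_\eps)\le J(u)$ and
\begin{equation}\label{eq:saddle}
f(\eps)=\max_{v\ \eps\text{-admissible}}I(v)=I(u)+\min_{\phi\in\cE}\big(D(u,\phi)+\eps\,\Ent(\phi)\big),
\end{equation}
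with both extrema attained at $u_\eps$.

\item[(ii)] The function $f$ is concave and non-decreasing, and $f'=e$ on $(0,\infty)$. For $0<h\le\eps/2$,
\begin{equation}\label{eq:lip}
0\le e(\eps)\le\frac{J(u)}{\eps},\qquad0\le e(\eps-h)-e(\eps)\le\frac{C_nJ(u)}{\eps^2}\,h.
\end{equation}

\item[(iii)] We have
\begin{equation}\label{eq:chain}
e(\eps)\le\frac{f(\eps)-f(0)}{\eps}\le\Ent(u).
\end{equation}
As $\eps\to0$, $f(\eps)\to f(0)$ and $e(\eps)\to\Ent(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $v$ be $\eps$-admissible and $\phi\in\cE$. By $D(v,\phi)\ge0$ and \eqref{eq:adm},
\[
I(v)\le I(\phi)+\int(v-\phi)\,d\mu_\phi\le I(u)+D(u,\phi)+\eps\,\Ent(\phi).
\]
Equality holds for $v=\phi=u_\eps$. This proves \eqref{eq:saddle}, and shows that $I(u_\eps)\ge I(u)$. Taking $\phi=0$ in \eqref{eq:adm} gives $\int u_\eps\,d\mu_0\le\int u\,d\mu_0$. Hence $J(u_\eps)\le J(u)$.

(ii) Testing the minimum for $f(\delta)$ with $\phi=u_\eps$ gives
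\begin{equation}\label{eq:above}
f(\delta)\le f(\eps)+(\delta-\eps)e(\eps).
\end{equation}
This also holds for $\delta=0$, as $D(u,u_\eps)\ge0$. So $f$ is concave and non-decreasing, and $e$ is non-increasing. Testing the minimum for $f(\eps)$ with $\phi=0$ gives
\[
D(u,u_\eps)+\eps e(\eps)\le J(u),
\]
which contains the first part of \eqref{eq:lip}.

For $0<s\le1$ the potential $u+s(u_\eps-u)$ is $s\eps$-admissible. So the maximum in \eqref{eq:saddle} gives
\[
f(s\eps)\ge p(s):=I(u+s(u_\eps-u)),
\]
and this is an equality at $s=0$. By (E2), $p(1)=f(\eps)$ and $p'(1)=\eps e(\eps)$. The polynomial $q(s):=p(1)+(s-1)p'(1)-p(s)$ is convex on $[0,1]$, with $q(1)=q'(1)=0$. Thus $0\le q\le q(0)=D(u,u_\eps)\le J(u)$ on $[0,1]$. All norms on polynomials of degree at most $n+1$ are equivalent, so $|q''|\le C_nJ(u)$ on $[0,1]$. Taking $s=1-2h/\eps$, we get
\[
f(\eps-2h)\ge f(\eps)-2h\,e(\eps)-C_nJ(u)h^2/\eps^2.
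\]
On the other hand, two applications of \eqref{eq:above} give
\[
f(\eps-2h)\le f(\eps)-h\,e(\eps)-h\,e(\eps-h).
\]
Comparing the two proves \eqref{eq:lip}. In particular $e$ is continuous, and then \eqref{eq:above} shows that $f'=e$.

(iii) The first inequality in \eqref{eq:chain} is \eqref{eq:above} with $\delta=0$. The second is \eqref{eq:saddle} with $\phi=u$. For $\phi\in\cH$ with $\phi\ge u$, \eqref{eq:saddle} gives
\[
D(u,u_\eps)\le f(\eps)-f(0)\le I(\phi)-I(u)+\eps\,\Ent(\phi).
\]
Let $\eps\to0$, and then $\phi\searrow u$. We find $f(\eps)\to f(0)$ and $D(u,u_\eps)\to0$. As $J(u_\eps)\le J(u)$, (E3) and (E1) show that $\mu_{u_\eps}\to\mu_u$ weakly. So $\Ent(u)\le\liminf e(\eps)$ by (E4), and \eqref{eq:chain} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
For $\phi\in\cE^1$ and $h\in L^1(\mu_\phi)$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
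\int_Xh\,d\mu_\phi\le\Ent(\phi)+\log\int_Xe^h\,d\mu_0.
\end{equation}
So $v$ is $\eps$-admissible whenever $\int e^{(v-u)/\eps}d\mu_0\le1$. By \eqref{eq:AY}, $u_\eps$ has this property, and $\eps\,\Ent(u_\eps)=\int(u_\eps-u)\,d\mu_{u_\eps}$. Now apply Proposition \ref{prop:main}.
\end{proof}

Subtracting a constant from $v$ to make it admissible, we also get
\begin{equation}\label{eq:ding}
I(v)\le I(u_\eps)+\eps\log\int_Xe^{(v-u)/\eps}\,d\mu_0\quad\text{for all }v\in\cE^1.
\end{equation}

\section{Radial entropy}

Fix $\{u_t\}\in\cR^1$ and $\eps>0$. Subtracting $ct$ from $u_t$ does the same to $u_{t,\eps}$ and $P_\eps(u)_t$. So we may assume that $u_t\le0$, and then $u_t$ is non-increasing in $t$ by convexity. Write
\[
w_t:=u_{t,\eps},\qquad P_t:=P_\eps(u)_t,\qquad\ell:=\limsup_{t\to\infty}\frac{I(w_t)}t.
\]
The comparison principle gives $\mu_{w_t}\{w_t>0\}\le\mu_0\{w_t>0\}$, so $w_t\le0$ by \eqref{eq:AY}. Thus $I\{u_t\}\le\ell\le0$.

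We first bound the candidates from above.

\begin{lemma}\label{lem:upper}
Every candidate $\{v_t\}$ is non-positive and non-increasing in $t$, and
\[
d_1(v_{t+1},w_t)\le I(w_t)-I(v_{t+1})+o(t).
\]
\end{lemma}

\begin{proof}
Put $Z_t:=\int e^{(v_t-u_t)/\eps}d\mu_0$. By Jensen's inequality,
\[
\sup_Xv_t\le\int_Xv_t\,d\mu_0+C\le\eps\log Z_t+C.
\]
So \eqref{eq:cand} gives $\liminf_{t\to\infty}\sup_Xv_t/t\le0$. By convexity $v_t$ is non-increasing in $t$, hence non-positive.

For $r\in[t,t+1]$ we now have $v_{t+1}-u_t\le v_r-u_r$. Therefore, for each $\eta>0$,
\begin{equation}\label{eq:shift}
\int_Xe^{(v_{t+1}-u_t)/\eps}\,d\mu_0\le\int_t^{t+1}Z_r\,dr\le C_\eta e^{\eta t}.
\end{equation}
Let $m_t:=\max(v_{t+1},w_t)$. Then $\int e^{(m_t-u_t)/\eps}d\mu_0\le1+C_\eta e^{\eta t}$, so $I(m_t)\le I(w_t)+o(t)$ by \eqref{eq:ding}. To conclude, use $d_1(v_{t+1},w_t)\le2I(m_t)-I(v_{t+1})-I(w_t)$.
\end{proof}

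\begin{remark}
In \cite{DZ26} the envelope is also described using the stronger condition $\log Z_t\le o(t)$. The result is the same. Indeed, for a candidate $\{v_t\}$ and $\delta>0$, the ray $\max(v_{t+\delta},u_t)$ satisfies this condition by the argument for \eqref{eq:shift}. These rays increase to $\max(v_t,u_t)$ as $\delta\searrow0$.
\end{remark}

Next we construct candidates with energy slope close to $\ell$. Let $\DD$ be the unit disc. By a \emph{resolution} we mean a proper modification $\pi:Y\to X\times\DD$ that is biholomorphic over $z\ne0$, with $Y$ smooth and with snc central fiber $\sum b_EE$. Let $a_E$ be the order of vanishing of the Jacobian of $\pi$ along $E$, and put $A_E:=a_E+1-b_E$.

If $\{v_t\}$ is a non-positive subgeodesic ray, then $\tilde v$ extends to a quasi-psh function on $X\times\DD$. Let $\nu_E(v)$ be the generic Lelong number of $\tilde v\circ\pi$ along $E$. The condition that matters is
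\begin{equation}\label{eq:val}
\nu_E(v)\ge\nu_E(u)-\eps A_E.
\end{equation}

\begin{lemma}\label{lem:circles}
There is a non-positive subgeodesic ray $\{v_t\}$ issuing from $0$, with $I(v_t)\ge\ell t$, that satisfies \eqref{eq:val} for every $E$ on every resolution.
\end{lemma}

\begin{proof}
Let $\{v^T_t\}_{0\le t\le T}$ be the geodesic from $0$ to $w_T$. It satisfies $v^T_t\le(t/T)w_T\le0$ and $I(v^T_t)=tI(w_T)/T$. So $\usc(\sup_{T\ge k}\tilde v^T)$ is a non-positive subgeodesic for $t<k$, with energy at least $\ell t$ at time $t$. As $k\to\infty$ these decrease to a subgeodesic ray $\{v_t\}$ with the same two properties. It issues from $0$, because $d_1(0,v_t)=-I(v_t)\le-\ell t$.

Fix $E$, and put $b:=b_E$ and $\lambda:=\nu_E(u)-\eps A_E$. Take a point of $E$ that lies on no other component. Around it choose coordinates $(y,\xi)\in\CC\times\CC^n$, defined near $\{|y|\le r,\ |\xi|\le2\}$, in which
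\[
\pi(y,\xi)=(\pi_y(\xi),y^b).
\]
Let $\rho$ be a smooth potential for the pullback of $\omega$ to this chart. The constants below do not depend on $T$, $y$ or $\xi$.

For $y\ne0$ the map $\pi_y$ is injective. The Jacobian of $\pi$ is $by^{b-1}$ times that of $\pi_y$, so the latter has modulus comparable to $|y|^{A_E}$. Also $\tilde u\circ\pi\le\nu_E(u)\log|y|^2+C$ by (S2). Thus for $T$ large and $|y|^{2b}=e^{-T}$, a change of variables gives
\[
1=\int_Xe^{(w_T-u_T)/\eps}\,d\mu_0\ge C^{-1}|y|^{-2\lambda/\eps}\int_{|\xi|<2}e^{w_T(\pi_y(\xi))/\eps}\,d\xi,
\]
where $d\xi$ is Lebesgue measure. The function $\exp\big((w_T\circ\pi_y+\rho(y,\cdot))/\eps\big)$ is psh, and $\rho$ is bounded. So the sub-mean value inequality yields
\begin{equation}\label{eq:inner}
w_T(\pi_y(\xi))\le\lambda\log|y|^2+C\quad\text{for }|y|^{2b}=e^{-T},\ |\xi|\le1.
\end{equation}

Now fix $|\xi|\le1$. On the annulus $e^{-T/2b}<|y|<r$ consider the subharmonic function
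\[
y\longmapsto(\tilde v^T\circ\pi+\rho)(y,\xi)-\lambda\log|y|^2.
\]
Its upper limit at the outer circle is at most $C$, since $\tilde v^T\le0$. The same holds at the inner circle, by \eqref{eq:inner}, the bound $v^T_t\le(t/T)w_T$, and the upper semicontinuity of $w_T$. By the maximum principle,
\[
\tilde v^T\circ\pi\le\lambda\log|y|^2+C
\]
on the whole annulus. The right side is continuous and independent of $T$. So the inequality passes to $\tilde v\circ\pi$ on $\{0<|y|<r,\ |\xi|<1\}$, and $\nu_E(v)\ge\lambda$.
\end{proof}

By (S1) and the monotonicity of $u_t$, the ideal $\cI(m\tilde u)$ is trivial over $z\ne0$ for every $m>0$. By Hironaka's theorem it becomes invertible on some resolution.

The next lemma is a version of the valuative criterion of integrability \cite{BFJ08}, \cite[Appendix B]{BBJ}. A similar use of H\"older's inequality appears in \cite[\S2]{DZ26}.

\begin{lemma}\label{lem:int}
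Let $\{v_t\}$ be a non-positive subgeodesic ray issuing from $0$. Suppose that for each $m>0$ there is a resolution on which $\cI(m\tilde u)$ is invertible and \eqref{eq:val} holds for all $E$. Then for every $s\in(0,1)$ the ray
\[
v^s_t:=sv_t+(1-s)(u_t-\eps t)
\]
is a candidate.
\end{lemma}

\begin{proof}
Fix $\eta>0$, put $m:=s/(\eps(1-s))$, and let $\pi$ be the corresponding resolution. We work over the compact set $B:=X\times\{|z|\le1/2\}$. By a partition of unity, choose $\psi$ that is locally $\frac1m\log\sum|g_i|^2+O(1)$, where the $g_i$ generate $\cI(m\tilde u)$. Then $e^{m(\psi-\tilde u)}\in L^1(B)$, and $\tilde u\le\psi+C$ by (S3).

Near a point of the central fiber of $Y$, let $y_E$ be coordinates defining the components through it. Then $\psi\circ\pi=\sum c_E\log|y_E|^2+O(1)$, and $c_E\le\nu_E(u)$ because $\tilde u\le\psi+C$. By (S2) and \eqref{eq:val},
\[
e^{(\tilde v-\psi)/\eps}\circ\pi\le C\prod|y_E|^{-2A_E}.
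\]
After multiplying by $|z|^{2\eta-2}$ and by the squared modulus of the Jacobian, the right side becomes $C\prod|y_E|^{2b_E\eta-2}$, which is integrable. Hence $e^{(\tilde v-\psi)/\eps}|z|^{2\eta-2}\in L^1(B)$. By H\"older's inequality,
\[
e^{s(\tilde v-\tilde u)/\eps}|z|^{2s(\eta-1)}=\Big(e^{(\tilde v-\psi)/\eps}|z|^{2\eta-2}\Big)^s\Big(e^{m(\psi-\tilde u)}\Big)^{1-s}\in L^1(B).
\]
In the variable $t=-\log|z|^2$ this says that
\[
\int_{\log4}^\infty e^{-s\eta t}\int_Xe^{(v^s_t-u_t)/\eps}\,d\mu_0\,dt<\infty.
\]
The integral over $t\le\log4$ is finite by (S1), since $v^s_t\le0$ and $u_t\ge u_{\log4}$ there. As $\eta>0$ was arbitrary, \eqref{eq:cand} holds.
\end{proof}

\begin{proposition}\label{prop:asymp}
We have $\{P_t\}\in\cR^1$, $I\{P_t\}=\ell=\lim_{t\to\infty}I(w_t)/t$, and $d_1(P_t,w_t)=o(t)$.
\end{proposition}

\begin{proof}
Put $\ell_-:=\liminf I(w_t)/t$. By Lemma \ref{lem:upper}, every candidate has $I\{v_t\}\le\ell_-$, so $I(v_t)\le\ell_-t$ by convexity. The ray $\{u_t\}$ is a candidate, and so is the maximum of two candidates. By Choquet's lemma, $\{P_t\}$ is then a non-positive subgeodesic, and is almost everywhere the limit of an increasing sequence of candidates. Since $I$ is continuous along such sequences, $I(P_t)\le\ell_-t$ for almost every $t$, hence for all $t$ by convexity.

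Lemmas \ref{lem:circles} and \ref{lem:int} provide candidates $\{v^s_t\}$. By concavity of $I$ they satisfy
\[
I(v^s_t)\ge\ell_st,\qquad\ell_s:=s\ell+(1-s)(I\{u_t\}-\eps).
\]
Letting $s\to1$ gives $I(P_t)\ge\ell t$. Therefore $\ell_-=\ell$ and $I(P_t)=\ell t$, so $\{P_t\}$ is a geodesic ray issuing from $0$.

Finally $v^s_{t+1}\le v^s_t\le P_t$, so Lemma \ref{lem:upper} gives
\[
d_1(P_t,w_t)\le I(P_t)+I(w_t)-2I(v^s_{t+1})+o(t)\le2(\ell-\ell_s)t+o(t).
\]
Let $s\to1$ once more.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:R} and \ref{thm:S}]
By Proposition \ref{prop:asymp}, $g_t\to H$ pointwise. Since $J(u_t)\le-I(u_t)=-tI\{u_t\}$, the bounds \eqref{eq:lip} show that the derivatives $g_t'(\eps)=\Ent(u_{t,\eps})/t$ are locally bounded and locally Lipschitz, uniformly in $t$. By the Arzel\`a--Ascoli theorem, $g_t\to H$ in $C^1_{\mathrm{loc}}(0,\infty)$. Moreover $H$ is concave, non-decreasing and locally $C^{1,1}$, with $H'(\eps)=\lim\Ent(w_t)/t$.

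Since $d_1(P_t,w_t)=o(t)$, Lemma \ref{lem:lsc} gives $\Ent\{P_t\}\le H'(\eps)$. Conversely, $J$ is $O(t)$ at $u_t$, $w_t$ and $P_t$, and $D(P_t,w_t)=o(t)$. So the admissibility of $w_t$ and (E3) give
\[
\eps\,\Ent(P_t)\ge\int_X(w_t-u_t)\,d\mu_{P_t}=\int_X(w_t-u_t)\,d\mu_{w_t}+o(t)=\eps\,\Ent(w_t)+o(t).
\]
Thus $H'(\eps)=\Ent\{P_t\}$.

Now assume $\Ent\{u_t\}<\infty$. Taking slopes in \eqref{eq:chain}, we get
\[
0\le H'(\eps)\le\frac{H(\eps)-H(0)}{\eps}\le\Ent\{u_t\}.
\]
In particular $H$ is continuous at $0$. Choose $t_j\ge j$ so that $\phi_j:=P_{1/j}(u)_{t_j}$ satisfies $\Ent(\phi_j)/t_j\le H'(1/j)+1/j$. Since $\phi_j\ge u_{t_j}$,
\[
d_1(\phi_j,u_{t_j})=t_j\big(H(1/j)-H(0)\big)=o(t_j).
\]
Lemma \ref{lem:lsc} gives $\Ent\{u_t\}\le\lim_{\eps\to0}H'(\eps)$. Hence $H'_+(0)=\lim_{\eps\to0}H'(\eps)=\Ent\{u_t\}$.
\end{proof}

\section{Non-Archimedean entropy}

We only have to check the hypothesis of Proposition \ref{prop:main}. The identity below is from \cite[\S5]{DZ26}, as is the approximation step in its proof. The description of $W_\eps$ is Xia's \cite[(7.2)]{X23}.

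\begin{lemma}\label{lem:orth}
Let $U\in\cE^{1,\NA}$, let $U^k\in\cH^{\NA}$ decrease to $U$, and let $\eps>0$. Then $U_\eps$ lies in $\cE^{1,\NA}$, is $\eps$-admissible, and satisfies
\[
\int(U_\eps-U)\,d\mu_{U_\eps}=\eps\,\Ent^{\NA}(U_\eps)=\lim_{k\to\infty}\eps\,\Ent^{\NA}(U^k_\eps).
\]
\end{lemma}

\begin{proof}
First let $W\in\cH^{\NA}$. By (N1) and \eqref{eq:retract}, $W_\eps=P(W+\eps A_\cX)$ for all high enough $\cX$. So (N2) gives $\int(W_\eps-W)\,d\mu_{W_\eps}=\eps\int A_\cX\,d\mu_{W_\eps}$. Taking the supremum over $\cX$, we obtain
\begin{equation}\label{eq:orthW}
\int(W_\eps-W)\,d\mu_{W_\eps}=\eps\,\Ent^{\NA}(W_\eps).
\end{equation}

The functions $U^k_\eps$ decrease to an $L$-psh function $V\ge U_\eps\ge U$, and $V\le U+\eps A_X$ on $X^{div}$. Hence $V=U_\eps$, and this function has finite energy. By \eqref{eq:retract}, $U_\eps\le U+\eps A_X$ wherever $A_X<\infty$. This set has full $\mu_\phi$-measure when $\Ent^{\NA}(\phi)<\infty$, so $U_\eps$ is $\eps$-admissible.

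Using (E4), then \eqref{eq:orthW} with (E1), and then admissibility, we get
\[
\eps\,\Ent^{\NA}(U_\eps)\le\lim_k\eps\,\Ent^{\NA}(U^k_\eps)=\int(U_\eps-U)\,d\mu_{U_\eps}\le\eps\,\Ent^{\NA}(U_\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:NA} and \ref{thm:reg}]
Theorem \ref{thm:NA} follows from Lemma \ref{lem:orth} and Proposition \ref{prop:main}.

For Theorem \ref{thm:reg}, put $\eps_k:=1/k$. By Lemma \ref{lem:orth}, after passing to a subsequence of $\{U^k\}$ we have $|\Ent^{\NA}(U^k_{\eps_k})-\Ent^{\NA}(U_{\eps_k})|\le1/k$. So the entropies converge by Theorem \ref{thm:NA}. The sequence $U^k_{\eps_k}$ is decreasing, and $U\le U^k_{\eps_k}\le U^k+\eps_kA_X$ on $X^{div}$. Its limit therefore equals $U$ on $X^{div}$, hence everywhere by \eqref{eq:retract}.
\end{proof}

\section{Comparing the three deformations}

Let $\omega\in c_1(L)$. Each component $E$ of the central fiber of an snc test configuration dominating $X\times\CC$ defines a point $x_E\in X^{div}$ with $A_X(x_E)=A_E/b_E$. All divisorial points arise in this way \cite[\S4]{BHJ17}.

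By \cite[\S6]{BBJ}, a sublinear subgeodesic ray $\{v_t\}$ has a potential $V\in\cE^{1,\NA}$ with $I\{v_t\}\le I^{\NA}(V)$. Its value at the trivial valuation is $\lim\sup_Xv_t/t$, and if $v_t\le0$ then $V(x_E)=-\nu_E(v)/b_E$. Every $V\in\cE^{1,\NA}$ is the potential of a \emph{maximal} ray in $\cR^1$, for which $I\{v_t\}=I^{\NA}(V)$.

\begin{theorem}\label{thm:three}
If $U$ is the potential of $\{u_t\}\in\cR^1$, then for all $\eps>0$
\[
\lim_{t\to\infty}\frac{I(u_{t,\eps})}t=I\{P_\eps(u)_t\}=I^{\NA}(U_\eps).
\]
\end{theorem}

\begin{proof}
We may assume $u_t\le0$. By Proposition \ref{prop:asymp}, the first two terms equal $\ell$. For the components $E$ above, \eqref{eq:val} says exactly that $V\le U+\eps A_X$ on $X^{div}$. So the ray of Lemma \ref{lem:circles} has potential $V\le U_\eps$, and $\ell\le I^{\NA}(V)\le I^{\NA}(U_\eps)$.

Conversely, let $\{v_t\}$ be the maximal ray of $U_\eps$. It is non-positive, as $U_\eps\le U\le0$ at the trivial valuation. The ideals $\cI(m\tilde u)$ are $S^1$-invariant and supported on the central fiber, so they become invertible on snc test configurations. Lemma \ref{lem:int} applies, and gives $\ell\ge I\{v^s_t\}$. Letting $s\to1$, we get $\ell\ge I\{v_t\}=I^{\NA}(U_\eps)$.
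\end{proof}

If $\Ent\{u_t\}<\infty$, we can compare values and derivatives at $\eps=0$. This gives $I\{u_t\}=I^{\NA}(U)$ and $\Ent\{u_t\}=\Ent^{\NA}(U)$. These theorems of Li \cite{Li22} and of Boucksom--Jonsson \cite{BJ25} (see also \cite{DZ25}) are thus consequences of our argument, and were not used in it.

\section{Applications to the cscK problem}\label{sec:cscK}

For $\beta>0$, the $K^\beta$ energy of \cite{DZ25} is
\[
K^\beta(u):=\beta\big(I(u_{1/\beta})-I(u)\big)-\cJ(u).
\]
It is proper if $K^\beta\ge\gamma J-C$ on $\cE^1$ for some $\gamma>0$. The pair $(X,L)$ is $K^\beta$-semistable if $K^\beta\{u_t\}\ge0$ for all rays induced by test configurations. It is uniformly $K^\beta$-stable if $K^\beta\{u_t\}\ge\gamma J\{u_t\}$ for all such rays and some $\gamma>0$. These slopes are expressed as intersection numbers in \cite[Theorem 1.2]{DZ25}.

The next inequality is due to Liu and Zhang \cite{LZ26}, who find the sharp constant for slopes. Without that constant it follows quickly from \eqref{eq:saddle}.

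\begin{lemma}\label{lem:gap}
For $0<\beta<\beta'$ there are $c,C>0$ such that $K^{\beta'}\ge K^\beta+cJ-C$ on $\cE^1$.
\end{lemma}

\begin{proof}
Put $w:=u_{1/\beta'}$ and $d:=D(u,w)$. By \eqref{eq:saddle},
\[
K^{\beta'}(u)+\cJ(u)=\beta'd+\Ent(w),\qquad K^\beta(u)+\cJ(u)\le\beta d+\Ent(w).
\]
So it suffices to show that $J(u)\le C(d+1)$.

Let $Q:=\int(w-u)\,d(\mu_w-\mu_0)$. From the definitions, $J(u)=J(w)+Q+d$. Since $\int(w-u)\,d\mu_0\le0$, we have $\Ent(w)\le\beta'Q$. Since $J(w)\le J(u)$, (E3) gives $Q\le Cd^aJ(u)^{1-a}$.

By \cite{Tia87} there is $\alpha>0$ such that $\int e^{\alpha(\sup w-w)}d\mu_0\le C$, uniformly in $w$. Then \eqref{eq:jensen} gives
\[
\alpha J(w)\le\alpha\int_X(\sup w-w)\,d\mu_w\le\Ent(w)+C.
\]
Altogether $J(u)\le C\big(d^aJ(u)^{1-a}+d+1\big)$. Young's inequality absorbs the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cscK}]
By \cite[Theorems 1.1 and 4.4]{DZ25}, each of (a) and (b) is equivalent to the existence of a unique cscK metric. Clearly (a) implies (c), and (b) implies (d). Lemma \ref{lem:gap} with $\beta'=2\beta$ shows that (c) implies (a). Taking slopes in the same inequality shows that (d) implies (b).
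\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Ber13} R.~Berman. A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics. \emph{Adv. Math.} 248 (2013).

\bibitem{BB17} R.~Berman and B.~Berndtsson. Convexity of the $K$-energy on the space of K\"ahler metrics and uniqueness of extremal metrics. \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem{BBEGZ} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi. K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties. \emph{J. Reine Angew. Math.} 751 (2019).

\bibitem{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi. A variational approach to complex Monge--Amp\`ere equations. \emph{Publ. Math. IH\'ES} 117 (2013).

\bibitem{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson. A variational approach to the Yau--Tian--Donaldson conjecture. \emph{J. Amer. Math. Soc.} 34 (2021).

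\bibitem{BDL17} R.~Berman, T.~Darvas and C.~H.~Lu. Convexity of the extended K-energy and the large time behavior of the weak Calabi flow. \emph{Geom. Topol.} 21 (2017).

\bibitem{BFJ08} S.~Boucksom, C.~Favre and M.~Jonsson. Valuations and plurisubharmonic singularities. \emph{Publ. Res. Inst. Math. Sci.} 44 (2008).

\bibitem{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson. Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs. \emph{Ann. Inst. Fourier} 67 (2017).

\bibitem{BJ22} S.~Boucksom and M.~Jonsson. Global pluripotential theory over a trivially valued field. \emph{Ann. Fac. Sci. Toulouse Math.} 31 (2022).

\bibitem{BJ23} S.~Boucksom and M.~Jonsson. A non-Archimedean approach to K-stability, II: divisorial stability and openness. \emph{J. Reine Angew. Math.} 805 (2023).

\bibitem{BJ25} S.~Boucksom and M.~Jonsson. On the Yau--Tian--Donaldson conjecture for weighted cscK metrics. arXiv:2509.15016.

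\bibitem{Dar15} T.~Darvas. The Mabuchi geometry of finite energy classes. \emph{Adv. Math.} 285 (2015).

\bibitem{DL20} T.~Darvas and C.~H.~Lu. Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry. \emph{Geom. Topol.} 24 (2020).

\bibitem{DZ25} T.~Darvas and K.~Zhang. A YTD correspondence for constant scalar curvature metrics. arXiv:2509.15173.

\bibitem{DZ26} T.~Darvas and K.~Zhang. Understanding entropy using Aubin--Yau deformations. arXiv:2610.21198.

\bibitem{Dem12} J.-P.~Demailly. \emph{Analytic methods in algebraic geometry}. International Press, 2012.

\bibitem{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi. Singular K\"ahler--Einstein metrics. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{GZ07} V.~Guedj and A.~Zeriahi. The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions. \emph{J. Funct. Anal.} 250 (2007).

\bibitem{Li22} C.~Li. Geodesic rays and stability in the cscK problem. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

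\bibitem{LZ26} K.~Liu and L.~Zhang. Sharp parameter gaps for quantized Mabuchi energies and cscK metrics. arXiv:2610.16697.

\bibitem{Tia87} G.~Tian. On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$. \emph{Invent. Math.} 89 (1987).

\bibitem{X23} M.~Xia. Pluripotential-theoretic stability thresholds. \emph{Int. Math. Res. Not.} 2023, no.~14.

\end{thebibliography}
}

\end{document}
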